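\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dv}{\,{\rm d}v}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Multipolar Poincar\'e-Hardy inequalities from one vector field]{Multipolar Poincar\'e-Hardy inequalities on Cartan-Hadamard manifolds from one vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic space, multipolar Hardy inequality, Poincar\'e inequality, vector field method}

\begin{abstract}
We give a short proof of the multipolar Poincar\'e-Hardy inequalities of Berchio, Ganguly and Grillo, for all values of the parameters and with a slightly better constant. The inequalities follow from a pointwise bound for one explicit vector field and one integration by parts. The only geometric input is the Laplacian comparison theorem.
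\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the multipolar inequalities of \cite{BGG}. Their starting point is the Hardy inequality of Carron \cite{Carron}: on a Cartan-Hadamard manifold $\MM$ of dimension $N\geq3$, with geodesic distance ${\rm d}$, every $x_0\in\MM$ and $u\in C_c^\infty(\MM)$ satisfy
\begin{equation}\label{hardy}
\int_{\MM}|\nabla u|^2\dv\geq\frac{(N-2)^2}{4}\int_{\MM}\frac{u^2}{{\rm d}^2(x,x_0)}\dv\,.
\end{equation}

In $\rn$, the constant of \eqref{hardy} can be kept at several poles at the price of an $L^2$-term. Bosi, Dolbeault and Esteban \cite{BDE} proved that, if $y_1,\ldots,y_M$ have mutual distances at least $2d$, then
\begin{equation}\label{bde}
\int_{\rn}|\nabla u|^2\,{\rm d}x+\frac{4\pi^2+(M+1)(N-2)^2}{4d^2}\int_{\rn}u^2\,{\rm d}x\geq\frac{(N-2)^2}{4}\sum_{k=1}^M\int_{\rn}\frac{u^2}{|x-y_k|^2}\,{\rm d}x\,.
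\end{equation}
Inequalities without the $L^2$-term, but with other multipolar weights, were obtained in \cite{BDE,CZ,DFP} and, on manifolds, in \cite{FFK}. Berchio, Ganguly and Grillo \cite{BGG} found the counterpart of \eqref{bde} in negative curvature, recalled in Theorems \ref{main} and \ref{general} below. There the spectral gap absorbs the $L^2$-term once the poles are far enough apart.

\medskip
The proof in \cite{BGG} follows the IMS localization method of \cite{Morgan,BDE}. The test function is cut into $M+1$ pieces. The unipolar inequality of \cite{BGGP} is applied to $M$ of them and the Poincar\'e inequality to the last. The errors are estimated in a two-pole lemma, and then collected region by region, first for $M=2$ and then in general.

Here the test function is left intact. We use the classical vector field method (see e.g.\ \cite[Section 4]{BFT}), which only asks for a field $Z$ such that $\dive Z-|Z|^2$ dominates the potential. The obvious candidate is a sum of unipolar fields, but its square contains cross terms that are unbounded at the poles. In \cite[Section 2]{CPT}, for instance, this costs the critical constant. We take instead the unipolar field of the first pole and deform it, in a ball around each other pole, into the field of that pole. Completing a square shows that the deformation costs at most $\pi^2/d^2$, however large the fields are. The resulting argument needs no localization formula, no two-pole analysis, and no previously known Hardy or Poincar\'e inequality.

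Two ingredients are borrowed. The unipolar field is, up to sign, the logarithmic gradient of the supersolution of \cite{BGGP}; see \cite{KKPZ} for a systematic first-order approach to unipolar inequalities. The profile of the deformation is the cut-off of \cite{BDE,BGG}. We also point out that \cite{BDE} contains Euclidean inequalities with critical singularities proved by expanding squares, and that Lemma \ref{glue} is a pointwise relative of the IMS formula.

\medskip
Section \ref{sec-hn} states the results in the hyperbolic space $\hn$ and Section \ref{sec-proof} proves them. Section \ref{sec-general} treats general manifolds, and Section \ref{sec-remarks} comments on the method.

\section{Main results in the hyperbolic setting}\label{sec-hn}

Let $N\geq3$ and $N-2\leq\lambda\leq\lambda_1:=\left(\frac{N-1}{2}\right)^2$. Put $\gamma:=\sqrt{(N-1)^2-4\lambda}$ and
\[
H:=\frac{(\gamma+1)^2}{4}\,,\qquad C:=\frac{(N-1+\gamma)(N-3-\gamma)}{4}\,,\qquad D:=\frac{\gamma(\gamma+1)}{2}\,.
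\]
These constants are nonnegative, because $0\leq\gamma\leq N-3$. For $r,d>0$ define
\begin{equation}\label{VK}
V_\lambda(r):=\frac{H}{r^2}+\frac{C}{\sinh^2r}+D\,g(r)\,,\qquad
K_N(\lambda,d):=\frac{H}{d^2}+\frac{C}{\sinh^2(d/2)}+D\,g(d/2)\,,
\end{equation}
where, by the partial fraction expansion of $\coth$,
\[
g(r):=\frac{r\coth r-1}{r^2}=\sum_{n\geq1}\frac{2}{r^2+n^2\pi^2}\,.
\]
Thus each of the three terms of $V_\lambda$ is nonnegative and nonincreasing. Given $M\geq2$ distinct poles $y_1,\ldots,y_M$, we write
\begin{equation}\label{d}
r_k(x):={\rm d}(x,y_k)\,,\qquad d:=\frac12\min_{j\neq k}{\rm d}(y_j,y_k)\,.
\end{equation}
The following is \cite[Theorem 2.2]{BGG}.

\begin{thm}\label{main}
Let $N\geq3$, $M\geq2$ and $N-2\leq\lambda\leq\lambda_1$, and let $y_1,\ldots,y_M\in\hn$ be distinct. Then every $u\in C_c^\infty(\hn)$ satisfies
\begin{equation}\label{eq-main}
\int|\nabla u|^2\dv+\left(\frac{\pi^2}{d^2}+(M+1)K_N(\lambda,d)-\lambda\right)\int u^2\dv\geq\sum_{k=1}^M\int V_\lambda(r_k)\,u^2\dv\,.
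\end{equation}
\end{thm}

The proof shows that $(M+1)K_N(\lambda,d)$ may be replaced by the smaller number $\frac\pi2K_N(\lambda,d)+(M-1)V_\lambda(d)$.

Applying the theorem with the two endpoint values $N-2$ and $\lambda_1$ of the parameter gives the two consequences singled out in \cite{BGG}.

\begin{cor}\label{cor}
Let $N$, $M$ and the poles be as in Theorem \ref{main}, and let $u\in C_c^\infty(\hn)$.

{\rm(i)} If $\pi^2/d^2+(M+1)K_N(N-2,d)\leq N-2$, then
\[
\int|\nabla u|^2\dv\geq\sum_{k=1}^M\int\left(\frac{(N-2)^2}{4r_k^2}+\frac{(N-2)(N-3)}{2}\,g(r_k)\right)u^2\dv\,.
\]

{\rm(ii)} If $\lambda<\lambda_1$ and $\pi^2/d^2+(M+1)K_N(\lambda_1,d)\leq\lambda_1-\lambda$, then
\[
\int|\nabla u|^2\dv\geq\lambda\int u^2\dv+\sum_{k=1}^M\int\left(\frac{1}{4r_k^2}+\frac{(N-1)(N-3)}{4\sinh^2r_k}\right)u^2\dv\,.
\]
\end{cor}

Both conditions on $d$ hold as soon as $d$ is large enough.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

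At no extra cost, we prove \eqref{eq-main} on any $N$-dimensional Cartan-Hadamard manifold $\MM$ with sectional curvature at most $-1$. On such a manifold $r_k$ is smooth away from $y_k$, and the Laplacian comparison theorem \cite{GW} gives
\begin{equation}\label{comparison}
|\nabla r_k|=1\,,\qquad\Delta r_k\geq(N-1)\coth r_k\qquad\text{in }\MM\setminus\{y_k\}\,.
\end{equation}
We abbreviate $V=V_\lambda$ and $K=K_N(\lambda,d)$, and for a vector field $X$ we set
\[
\RR(X):=\dive X-|X|^2\,.
\]

\subsection{Technical lemmas}
The first lemma is the unipolar computation of \cite{BGGP}, written in first-order form.

\begin{lem}\label{one}
Let $f(r):=a\coth r-b/r$, with $a:=\frac{N-1+\gamma}{2}$ and $b:=\frac{1+\gamma}{2}$. Then the field $X_k:=f(r_k)\nabla r_k$ satisfies $\RR(X_k)\geq\lambda+V(r_k)$ in $\MM\setminus\{y_k\}$.
\end{lem}

\begin{proof}
Since $a>b$ and $\coth r>1/r$, we have $f>0$. Write $r=r_k$. Using \eqref{comparison}, and then $\coth^2r=1+\sinh^{-2}r$ and $(\coth r)/r=g(r)+r^{-2}$, we get
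\begin{align*}
\RR(X_k)&\geq f'+(N-1)f\coth r-f^2\\
&=a(N-1-a)\coth^2r-\frac{a}{\sinh^2r}+b\gamma\,\frac{\coth r}{r}+\frac{b(1-b)}{r^2}\\
&=a(N-1-a)+\frac{a(N-2-a)}{\sinh^2r}+b\gamma\,g(r)+\frac{b(1+\gamma-b)}{r^2}\,.
\end{align*}
The four coefficients in the last line are $\lambda$, $C$, $D$ and $H$.
\end{proof}

The second lemma bounds the cost of deforming one field into another.

\begin{lem}\label{glue}
At any point where the fields $X,Y$ and the function $\theta$ are differentiable,
\[
\RR\big(\cos^2\!\theta\,X+\sin^2\!\theta\,Y\big)\geq\cos^2\!\theta\;\RR(X)+\sin^2\!\theta\;\RR(Y)-|\nabla\theta|^2\,.
\]
\end{lem}

\begin{proof}
Put $Z:=\cos^2\!\theta\,X+\sin^2\!\theta\,Y$ and $W:=\sin\theta\cos\theta\,(X-Y)$. Then
\begin{align*}
\dive Z&=\cos^2\!\theta\,\dive X+\sin^2\!\theta\,\dive Y-2\langle W,\nabla\theta\rangle\,,\\
|Z|^2&=\cos^2\!\theta\,|X|^2+\sin^2\!\theta\,|Y|^2-|W|^2\,.
\end{align*}
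Subtract, and use $|W|^2-2\langle W,\nabla\theta\rangle\geq-|\nabla\theta|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\rho:=\min_kr_k$ be the distance to the nearest pole. Let $\theta(r)$ equal $0$ for $r\leq d/2$, $\pi\left(\frac rd-\frac12\right)$ for $d/2\leq r\leq d$, and $\frac\pi2$ for $r\geq d$. The balls $B(y_k,d)$ are disjoint, so we may define
\[
Z:=\begin{cases}
\cos^2\theta(r_k)\,X_k+\sin^2\theta(r_k)\,X_1&\text{in }B(y_k,d),\quad k=1,\ldots,M,\\
X_1&\text{elsewhere.}
\end{cases}
\]
Since $\cos^2\theta$ is a $C^1$ function of $r$ that vanishes for $r\geq d$, the field $Z$ is $C^1$ away from the poles. By Lemma \ref{one}, $\RR(X_k)\geq\lambda+V(r_k)$ and $\RR(X_1)\geq\lambda$. Hence Lemma \ref{glue} gives
\begin{equation}\label{pointwise}
\RR(Z)\geq\lambda-\frac{\pi^2}{d^2}+\cos^2\theta(\rho)\,V(\rho)\qquad\text{a.e. in }\MM\,.
\end{equation}
(Outside the balls, $\cos\theta(\rho)=0$ and \eqref{pointwise} follows from $\RR(X_1)\geq\lambda$ alone.)

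We compare the last term with the full potential. The function $\sin^2\theta(r)$ vanishes for $r\leq d/2$. For $r\geq d/2$ it is at most $1$, and also at most $\theta(r)\leq\pi\left(\frac rd-\frac12\right)\leq\frac{\pi r^2}{2d^2}$. Use the latter bound on the first term of $V$ and monotonicity on the other two. This yields
\begin{equation}\label{sine}
\sin^2\theta(\rho)\,V(\rho)\leq\frac\pi2\,\frac{H}{d^2}+\frac{C}{\sinh^2(d/2)}+D\,g(d/2)\leq\frac\pi2K\,.
\end{equation}
At each point, all poles other than a nearest one lie at distance at least $d$, so
\begin{equation}\label{far}
\sum_{k=1}^MV(r_k)\leq V(\rho)+(M-1)V(d)\,.
\end{equation}
As $\frac\pi2K+(M-1)V(d)\leq(M+1)K$, inequalities \eqref{pointwise}--\eqref{far} combine to give
\begin{equation}\label{final}
\RR(Z)\geq\lambda-\frac{\pi^2}{d^2}-(M+1)K+\sum_{k=1}^MV(r_k)\qquad\text{a.e. in }\MM\,.
\end{equation}

Finally, for $u\in C_c^\infty(\MM)$ we have
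\[
|\nabla u|^2+\dive(u^2Z)-\RR(Z)\,u^2=|\nabla u+uZ|^2\geq0\,.
\]
Integrate this over $\{\rho>\varepsilon\}$. Near $y_k$ we have $Z=X_k=O(1/r_k)$, so the divergence term contributes $O(\varepsilon^{N-2})$. Inserting \eqref{final} and letting $\varepsilon\to0$ proves \eqref{eq-main}. \qed

\section{General manifolds}\label{sec-general}

For $c>0$ put $g_c(r):=\big(\sqrt c\,r\coth(\sqrt c\,r)-1\big)/r^2$ and
\begin{align*}
V_{\lambda,c}(r)&:=\frac{H}{r^2}+\frac{C\,c}{\sinh^2(\sqrt c\,r)}+D\,g_c(r)\,,\\
K_{N,c}(\lambda,d)&:=\frac{H}{d^2}+\frac{C\,c}{\sinh^2(\sqrt c\,d/2)}+D\,g_c(d/2)\,.
\end{align*}
The general form of the result, \cite[Theorem 4.2]{BGG}, reads as follows.

\begin{thm}\label{general}
Let $\MM$ be a Cartan-Hadamard manifold of dimension $N\geq3$ with sectional curvature at most $-c<0$. Let $y_1,\ldots,y_M\in\MM$ be $M\geq2$ distinct points, with $r_k$ and $d$ as in \eqref{d}, and let $N-2\leq\lambda\leq\lambda_1$. Then every $u\in C_c^\infty(\MM)$ satisfies
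\[
\int_\MM|\nabla u|^2\dv+\left(\frac{\pi^2}{d^2}+(M+1)K_{N,c}(\lambda,d)-\lambda c\right)\int_\MM u^2\dv\geq\sum_{k=1}^M\int_\MM V_{\lambda,c}(r_k)\,u^2\dv\,.
\]
\end{thm}

The endpoint values of $\lambda$ again give the analogues of Corollary \ref{cor}. Curvature enters the proof only through \eqref{comparison}, so it is enough to assume the bound $-c$ on planes containing a radial direction from one of the poles, as observed in \cite{BGG}.

\subsection{Proof of Theorem \ref{general}}
Multiply the metric by $c$. The sectional curvature becomes at most $-1$, distances are multiplied by $\sqrt c$, $|\nabla u|^2$ is divided by $c$, and the volume changes by a constant factor. By Section \ref{sec-proof}, inequality \eqref{eq-main} holds for the new metric. Multiplying it by $c$ gives the claim, because $c\,V_\lambda(\sqrt c\,r)=V_{\lambda,c}(r)$ and $c\,K_N(\lambda,\sqrt c\,d)=K_{N,c}(\lambda,d)$. \qed

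\section{Remarks on the method}\label{sec-remarks}

For constant $\theta$, Lemma \ref{glue} is the concavity of $X\mapsto\RR(X)$. For gradient fields, this concavity underlies the geometric means of supersolutions used in \cite{DFP}. For variable $\theta$, the error $|\nabla\theta|^2$ is the one that the IMS formula assigns to the pair $(\cos\theta,\sin\theta)$. The lemma, however, is pointwise. It can therefore be applied with a different $X_k$ in each ball, and there are no localized integrals to reassemble.

The number of poles enters only in \eqref{far}. Let the poles form any nonempty set, finite or infinite, with mutual distances at least $2d$. Such a set is locally finite, so $Z$ can be defined as before. Omitting \eqref{far}, we obtain on the manifolds of Section \ref{sec-proof}
\[
\int_\MM|\nabla u|^2\dv+\left(\frac{\pi^2}{d^2}+\frac\pi2K_N(\lambda,d)-\lambda\right)\int_\MM u^2\dv\geq\int_\MM V_\lambda(\rho)\,u^2\dv\,.
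\]
Taking $\lambda=N-2$, we see that \eqref{hardy} holds on these manifolds with $\rho$ in place of ${\rm d}(x,x_0)$, provided $d$ exceeds a constant depending only on $N$.

Lastly, on an arbitrary Cartan-Hadamard manifold one has $\Delta r_k\geq(N-1)/r_k$, so the field $X_k=\frac{N-2}{2r_k}\nabla r_k$ satisfies $\RR(X_k)\geq\frac{(N-2)^2}{4r_k^2}$. The argument of Section \ref{sec-proof}, with $\lambda$, $C$, $D$ replaced by $0$ and $H$ by $\frac{(N-2)^2}{4}$, then proves \eqref{bde} on all such manifolds, $\rn$ included.

\end{document}
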